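\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\DES}{\mathsf{DES}}
\newcommand{\DEX}{\mathsf{DEX}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\fixTwo}{\mathsf{fix}_2}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\grFrob}{\mathsf{grFrob}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:Frob}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
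\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Chow rings of uniform matroids via a cyclic shift]{Chow rings and augmented Chow rings of uniform matroids via a cyclic shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liao's formulas for the representations of $\Sn_n$ on the Chow ring and the augmented Chow ring of a uniform matroid, and of the corresponding Hilbert series formulas for $q$-uniform matroids. One argument treats both rings. It starts from the Feichtner--Yuzvinsky bases and assumes nothing about Eulerian quasisymmetric functions beyond their definition. The main step is that lowering every letter of a barred permutation by one preserves its descent set and creates one new bar. The Shareshian--Wachs generating function, on which the original proof depends, is obtained along the way.
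\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The lattice of flats of a matroid $M$ determines two graded algebras, the Chow ring $A(M)$ and the augmented Chow ring $\wt A(M)$. Their Hodge theory underlies the solutions of the Heron--Rota--Welsh conjecture \cite{AHK} and the Dowling--Wilson conjecture \cite{BHMPW}.

For the uniform matroid $U_{r,n}$ and its $q$-analog $U_{r,n}(q)$, these rings are tied to permutation statistics. Hameister, Rao, and Simpson \cite{HRS} expressed the Hilbert series of $A(U_{r,n}(q))$ through the major index and the excedance number. Ferroni, Matherne, Stevens, and Vecchi \cite{FMSV} expressed those of $A(U_{r,n})$ and $\wt A(U_{r,n})$ through derangement and Eulerian polynomials. Liao \cite{Liao} lifted all of these formulas to symmetric functions. Our purpose is to give a simpler proof of Liao's results, which we now state. Throughout, $[k]_t\coloneqq1+t+\cdots+t^{k-1}$ and $[0]_t\coloneqq0$. The remaining notation is defined in Section \ref{sec:background}.

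\subsection{Hilbert series}
Let $d_n(q,t)$ and $A_n(q,t)$ be the sums of $q^{\maj(\sigma)-\exc(\sigma)}t^{\exc(\sigma)}$ over the derangements and over all permutations of $[n]$, respectively. Let $\wt A_n(q,t)$ be the sum of $q^{\maj(\sigma)-\exc(\sigma)}t^{\exc(\sigma)+1}$ over the set $\wt\Sn_n$ of decorated permutations.

\begin{thm}[{\cite[Theorem 1.1]{HRS}, \cite[Theorems 1.3, 1.5]{Liao}}]\label{thm:Hilb}
For $1\le r\le n$,
\begin{align*}
\Hilb(A(U_{r,n}(q)),t)&=\sum_{j=0}^{r-1}\qbin nj d_j(q,t)\,[r-j]_t\\
&=A_n(q,t)-\sum_{m=r}^{n-1}\sum_{\substack{\sigma\in\Sn_n\\ \fix(\sigma)\ge n-m}}q^{\maj(\sigma)-\exc(\sigma)}t^{m-\exc(\sigma)},\\
\Hilb(\wt A(U_{r,n}(q)),t)&=1+t\sum_{j=0}^{r-1}\qbin nj A_j(q,t)\,[r-j]_t\\
&=\wt A_n(q,t)-\sum_{m=r}^{n-1}\sum_{\substack{\sigma\in\wt\Sn_n\\ \fixTwo(\sigma)\ge n-m}}q^{\maj(\sigma)-\exc(\sigma)}t^{m-\exc(\sigma)}.
\end{align*}
\end{thm}

\subsection{Frobenius series}
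Theorem \ref{thm:Hilb} is a specialization of the main theorem, which describes the action of $\Sn_n$ in terms of the Eulerian quasisymmetric functions $Q_n^0$, $Q_n$, $\wt Q_n$.

\begin{thm}[{\cite[Theorems 1.6, 1.8]{Liao}}]\label{thm:Frob}
For $1\le r\le n$,
\begin{align*}
\grFrob(A(U_{r,n}),t)&=\sum_{j=0}^{r-1}h_{n-j}Q_j^0\,[r-j]_t\\
&=Q_n-\sum_{m=r}^{n-1}\sum_{\substack{\sigma\in\Sn_n\\ \fix(\sigma)\ge n-m}}F_{\DEX(\sigma),n}\,t^{m-\exc(\sigma)},\\
\grFrob(\wt A(U_{r,n}),t)&=h_n+t\sum_{j=0}^{r-1}h_{n-j}Q_j\,[r-j]_t\\
&=\wt Q_n-\sum_{m=r}^{n-1}\sum_{\substack{\sigma\in\wt\Sn_n\\ \fixTwo(\sigma)\ge n-m}}F_{\DEX(\sigma),n}\,t^{m-\exc(\sigma)}.
\end{align*}
\end{thm}

\begin{cor}[{\cite[Corollaries 1.7, 1.9]{Liao}}]\label{cor:special}
The two Frobenius series are $Q_n$ and $\wt Q_n$ when $r=n$, and they are $t^{-1}Q_n^0$ and $Q_n$ when $r=n-1\ge1$.
\end{cor}

\subsection{The proof and earlier work}
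The Feichtner--Yuzvinsky basis gives each Frobenius series at once as a sum over chains of flats. The difficulty is to match that sum with an enumerator of permutations by $\DEX$ and $\exc$. The proof in \cite{Liao} passes from the basis to Stembridge codes and extended codes by the bijections of \cite{LiaoCodes}, refines the enumeration of these codes \cite{Stembridge,LiaoCodes}, and then appeals to the formula of Shareshian and Wachs \cite[Theorem 1.2]{SW},
\begin{equation}\label{eq:SW}
\sum_{n\ge0}\sum_{\sigma\in\Sn_n}F_{\DEX(\sigma),n}\,t^{\exc(\sigma)}y^{\fix(\sigma)}z^n=\frac{(1-t)H(yz)}{H(tz)-tH(z)},\qquad H(z)\coloneqq\sum_{n\ge0}h_nz^n.
\end{equation}
The proof of \eqref{eq:SW} in \cite{SW} takes three more bijections: a bicolored Gessel--Reutenauer correspondence, one based on Lyndon factorization, and a generalization of a bijection of Stembridge. Foata and Han \cite{FH} obtain a specialization of \eqref{eq:SW} by other bijections on words.

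We use none of these constructions and do not assume \eqref{eq:SW}. Two elementary lemmas replace them. Lemma \ref{lem:insert} inserts fixed points, and Lemma \ref{lem:shift} lowers every letter by one. Together they give
\[
t\sum_{j=0}^n h_{n-j}Q_j^0=tQ_n=\sum_{j=0}^n t^{n-j}h_{n-j}Q_j^0\qquad(n\ge1),
\]
which is the recurrence satisfied by the sum over chains. Apart from the Frobenius characteristic of a Young permutation module, the only result quoted for Theorems \ref{thm:Hilb} and \ref{thm:Frob} is the basis theorem for general matroids (Theorem \ref{thm:FY}), from which \cite{Liao} also starts.

Several ingredients have precedents. The chain expansion \eqref{eq:chains} appears in \cite[Section 5]{Liao} and \cite[Proposition 3.4]{LiaoGamma}, and Br\"and\'en and Vecchi \cite{BV} study such sums for general Toeplitz matrices. Taking differences of consecutive ranks comes from \cite{HRS,Liao}. Two of the three cases of Lemma \ref{lem:insert} reprove \cite[Corollary 3.4]{SW} and \cite[Lemma 3.7]{Liao}, and fixed points are inserted into monotone blocks in \cite{EFW}. Rotating a permutation to turn excedances into weak excedances is classical \cite{FS}. Closest to our point of view, Liao and Zhu \cite{LZ} and Zhu \cite{Zhu} relate Eulerian quasisymmetric functions to affine permutations, and both papers make use of translations; our shift is such a translation (see Section \ref{sec:final}). What we add is that the shift, combined with the insertion of \emph{barred} fixed points, already determines these functions. We are not aware of an earlier proof along these lines.

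Section \ref{sec:background} fixes notation. Section \ref{sec:Frob} proves Theorem \ref{thm:Frob}, and Section \ref{sec:q} deduces Theorem \ref{thm:Hilb}. For completeness, Section \ref{sec:CD} derives Liao's Charney--Davis formulas for general matroids. Their original proof is already short, and we claim no simplification there. Section \ref{sec:final} comments on the shift.

\section{Background}\label{sec:background}

\subsection{Matroids and their Chow rings}
Let $M$ be a loopless matroid of rank $r\ge1$ on $E$, with lattice of flats $\LL(M)$. The flats of $U_{r,n}$ are $[n]$ and its subsets of size less than $r$. For a prime power $q$, the flats of $U_{r,n}(q)$ are $\mathbb F_q^n$ and its subspaces of dimension less than $r$, with the zero vector removed from each.

We work over $\mathbb C$. The ring $A(M)$ has a generator $x_F$ for each nonempty flat $F$. Its relations are $x_Fx_{F'}=0$ for incomparable $F,F'$, and $\sum_{F\ni i}x_F=0$ for $i\in E$. The ring $\wt A(M)$ has generators $x_F$ for flats $F\ne E$ and $y_i$ for $i\in E$. Its relations are $x_Fx_{F'}=0$ for incomparable $F,F'$, $y_ix_F=0$ for $i\notin F$, and $y_i=\sum_{F\not\ni i}x_F$. In $\wt A(M)$ we put $x_E\coloneqq-\sum_{F\ne E}x_F$. All generators have degree one, and automorphisms of $M$ act by permuting subscripts.

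\begin{thm}[{\cite[Corollary 1]{FY}, \cite[Lemma 7.8]{EHL}; see also \cite{LiaoCodes,MM}}]\label{thm:FY}
The monomials $x_{F_1}^{a_1}\cdots x_{F_\ell}^{a_\ell}$, where $\ell\ge0$, $\emptyset=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_\ell$ are flats, and
\[
1\le a_i\le\rk(F_i)-\rk(F_{i-1})-1,
\]
form a basis of $A(M)$. With the condition on $a_1$ relaxed to $1\le a_1\le\rk(F_1)$, they form a basis of $\wt A(M)$.
\end{thm}

\subsection{Symmetric and quasisymmetric functions}
For $S\subseteq[n-1]$, the fundamental quasisymmetric function is
\[
F_{S,n}\coloneqq\sum_{\substack{c_1\ge\cdots\ge c_n\ge1\\ i\in S\,\Rightarrow\,c_i>c_{i+1}}}x_{c_1}\cdots x_{c_n},
\]
and $h_n\coloneqq F_{\emptyset,n}$, with $h_0=1$. A \emph{block} of a weakly decreasing sequence $c$ is a maximal interval of positions on which $c$ is constant. For a word $w$ of length $n$ over an ordered alphabet, let $\DES(w)\coloneqq\{i:w_i>w_{i+1}\}$. Then $c$ indexes a term of $F_{\DES(w),n}$ if and only if $w$ is weakly increasing on every block of $c$.

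For a graded $\Sn_n$-module $V$, let $\grFrob(V,t)\coloneqq\sum_i\ch(V^i)t^i$, where $\ch$ is the Frobenius characteristic. The permutation module on chains of subsets of $[n]$ of sizes $s_1<\cdots<s_\ell$ has characteristic
\begin{equation}\label{eq:Young}
h_{s_1}h_{s_2-s_1}\cdots h_{s_\ell-s_{\ell-1}}h_{n-s_\ell};
\end{equation}
see \cite[Section 7.18]{EC2}.

\subsection{Derangements, permutations, and decorated permutations}
A \emph{decorated permutation} $\sigma\in\wt\Sn_n$ is a permutation of a subset of $[n]$, written as a word $\sigma_1\cdots\sigma_n$ with $\sigma_i=0$ for $i$ outside the subset. Thus $D_n\subseteq\Sn_n\subseteq\wt\Sn_n$, where $D_n$ is the set of derangements. The statistics $\fix(\sigma)$, $\fixTwo(\sigma)$, $\exc(\sigma)$ count the positions with $\sigma_i=i$, $\sigma_i=0$, $\sigma_i>i$, respectively, and $\maj(\sigma)$ is the sum of the elements of $\DES(\sigma)$. The word $\theta=0\cdots0$ of length $n\ge1$ is an exception: by convention $\exc(\theta)=\maj(\theta)=-1$.

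Let $\ov\sigma$ be the word $\sigma$ with a bar on each letter $\sigma_i>i$. Order the letters by
\begin{equation}\label{eq:order}
\ov1<\cdots<\ov n<0<1<\cdots<n,
\end{equation}
and set $\DEX(\sigma)\coloneqq\DES(\ov\sigma)$. Following \cite{SW,SW2}, define $Q_0^0=Q_0=1$ and
\begin{gather*}
Q_n^0\coloneqq\sum_{\sigma\in D_n}F_{\DEX(\sigma),n}\,t^{\exc(\sigma)},\qquad
Q_n\coloneqq\sum_{\sigma\in\Sn_n}F_{\DEX(\sigma),n}\,t^{\exc(\sigma)},\\
\wt Q_n\coloneqq h_n+t\sum_{j=1}^nh_{n-j}Q_j.
\end{gather*}
We do not assume that these functions are symmetric.

\subsection{A common notation for the two rings}
Every statement involving the symbols below is to be read in both of the following cases.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
 &\eps&R(M)&W_n&f(\sigma)&P_j\ (j\ge1)\\ \hline
\text{non-augmented}&0&A(M)&\Sn_n&\fix(\sigma)&Q_j^0\\
\text{augmented}&1&\wt A(M)&\wt\Sn_n&\fixTwo(\sigma)&tQ_j
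\end{array}
\]
In both cases $P_0\coloneqq1$. The augmented basis in Theorem \ref{thm:FY} is the non-augmented one with the empty flat assigned rank $-1$. Accordingly, put
\[
0^*\coloneqq-\eps,\qquad j^*\coloneqq j\quad(j\ge1).
\]
For a set $S=\{s_1<\cdots<s_\ell\}$ of positive integers, possibly empty, put $s_0\coloneqq0$ and
\[
\phi_S(t)\coloneqq\prod_{i=1}^\ell t\,[s_i-s_{i-1}^*-1]_t.
\]

Let $G$ be a group of automorphisms of $M$, and let $\alpha(S)$ be its permutation module on the chains of flats with rank set $S\subseteq[r-1]$. A basis monomial of $R(M)$ consists of one such chain, exponents $1\le a_i\le s_i-s_{i-1}^*-1$ on its flats, and a factor $x_E^b$ with $0\le b\le r-s_\ell^*-1$. The group moves the chain and leaves the exponents alone. Hence, in the representation ring of $G$,
\begin{equation}\label{eq:chains}
\sum_iR^i(M)\,t^i=\sum_{S\subseteq[r-1]}\phi_S(t)\,[r-s_\ell^*]_t\,\alpha(S).
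\end{equation}

\section{Graded Frobenius series of $U_{r,n}$}\label{sec:Frob}

\subsection{Inserting and shifting}
We enlarge the set of words $\ov\sigma$ by allowing bars on fixed points.

\begin{defi}
A \emph{barred permutation} of length $n$ is a word $w$ obtained by barring some nonzero letters of a decorated permutation $\sigma\in\wt\Sn_n$ so that, in the order \eqref{eq:order},
\begin{equation}\label{eq:bounds}
\ov i\le w_i\le i\qquad\text{for all }i\in[n].
\end{equation}
Position $i$ has type \emph{low}, \emph{zero}, or \emph{high} if $w_i$ equals $\ov i$, $0$, or $i$, respectively. Other positions have no type.
\end{defi}

Condition \eqref{eq:bounds} says that a letter $\sigma_i>i$ is barred, a letter $\sigma_i<i$ is unbarred, and a fixed point may be either. So the words $\ov\sigma$ are exactly the barred permutations with no low position.

Fix one of the three types, and let $u$ be a barred permutation of length $j\le n$ with no position of that type. For $K\subseteq[n]$ of size $n-j$, define $u^K$ as follows. Relabel the positions and nonzero values of $u$ by the increasing bijection $[j]\to[n]\setminus K$, keeping the bars, and give every position in $K$ the fixed type. For example, if $u=\ov21$ and $K=\{2\}$, the three types give $\ov3\,\ov21$, $\ov301$, and $\ov321$. Relabeling preserves \eqref{eq:bounds}, the relative order of letters, and the types of positions. Every barred permutation is $u^K$ for exactly one pair $(u,K)$, with $K$ its set of positions of the fixed type.

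\begin{lem}\label{lem:insert}
For each type and each $u$ as above,
\[
\sum_{K\subseteq[n],\ |K|=n-j}F_{\DES(u^K),n}=h_{n-j}\,F_{\DES(u),j}.
\]
\end{lem}

\begin{proof}
The terms on the left are indexed by the pairs $(K,c)$ such that $w=u^K$ is weakly increasing on each block of $c$. The subsequences $a=c|_K$ and $b=c|_{[n]\setminus K}$ index terms of $h_{n-j}$ and of $F_{\DES(u),j}$, whose product is the same monomial. We show that each pair $(a,b)$ arises exactly once.

Given $(a,b)$, the sequence $c$ must be the weakly decreasing merge of $a$ and $b$, and $a$ prescribes $|K\cap B|$ for each block $B$ of $c$. For any $K$ with these intersection sizes, $w$ is weakly increasing on $B\setminus K$. It remains to check that exactly one placement of $K\cap B$ makes $w$ weakly increasing on all of $B$.

\emph{Zero.} The zeros must follow the barred letters of $B$ and precede its other letters, and this placement works.

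\emph{High.} If $w_i=i$ and $i,i+1\in B$, then $i<w_{i+1}\le i+1$, so $i+1$ is also high. Thus $K\cap B$ must be a final segment of $B$. This placement works, because by \eqref{eq:bounds} a letter $w_i=i$ is larger than all letters to its left.

\emph{Low.} If $w_i=\ov i$ and $i-1,i\in B$, then $\ov{i-1}\le w_{i-1}<\ov i$, so $i-1$ is also low. Thus $K\cap B$ must be an initial segment of $B$. This placement works, because by \eqref{eq:bounds} a letter $w_i=\ov i$ is smaller than all letters to its right.
\end{proof}

Insert high positions into the words $\ov\tau$ with $\tau\in D_j$ when $\eps=0$, and zeros into the words $\ov\tau$ with $\tau\in\Sn_j$ when $\eps=1$. Neither insertion changes the number of bars, so for $n\ge1$ and $0\le j\le n$,
\begin{equation}\label{eq:fix}
\sum_{\substack{\sigma\in W_n\\ f(\sigma)=n-j}}F_{\DEX(\sigma),n}\,t^{\exc(\sigma)+\eps}=h_{n-j}P_j.
\end{equation}
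The case $\eps=1$, $j=0$ uses the convention $\exc(\theta)=-1$. Low positions enter in the next lemma, which is the main step.

\begin{lem}\label{lem:shift}
For $n\ge1$,
\[
tQ_n=\sum_{j=0}^nt^{n-j}h_{n-j}Q_j^0.
\]
\end{lem}

\begin{proof}
Consider barred permutations of length $n$ without zeros, and give a word $w$ with $k$ bars the weight $t^kF_{\DES(w),n}$. Let
\[
X=\{w:\ov i<w_i\le i\text{ for all }i\},\qquad Y=\{w:\ov i\le w_i<i\text{ for all }i\}.
\]
Since $X=\{\ov\sigma:\sigma\in\Sn_n\}$, its total weight is $Q_n$. The words in $Y$ arise by inserting low positions into the words $\ov\tau$ with $\tau$ a derangement, and each low position carries a bar. By Lemma \ref{lem:insert}, the total weight of $Y$ is $\sum_jt^{n-j}h_{n-j}Q_j^0$.

Now replace each letter of $w\in X$ by its predecessor in the chain
\[
\ov1<\cdots<\ov n<1<\cdots<n.
\]
This subtracts $1$ modulo $n$ from the underlying values, so they still form a permutation. It turns the inequalities defining $X$ into those defining $Y$, and taking successors undoes it. It is therefore a bijection $X\to Y$. It preserves the descent set, since it preserves the order of letters. Finally, $w\in X$ cannot contain $\ov1$, so it contains $1$ exactly once. This letter becomes $\ov n$, and no other letter gains or loses a bar. Hence the bijection multiplies weights by $t$.
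\end{proof}

\begin{exa}
For $n=3$ the bijection is
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
X&1\,2\,3&\ov3\,1\,2&\ov2\,1\,3&1\,\ov3\,2&\ov3\,2\,1&\ov2\,\ov3\,1\\
Y&\ov3\,1\,2&\ov2\,\ov3\,1&\ov1\,\ov3\,2&\ov3\,\ov2\,1&\ov2\,1\,\ov3&\ov1\,\ov2\,\ov3\\ \hline
\DES&\emptyset&\emptyset&\emptyset&\{1\}&\{2\}&\emptyset
\end{array}
\]
In the row $Y$, the first two words contribute $Q_3^0$, the next three $th_1Q_2^0$, and the last $t^3h_3$.
\end{exa}

\begin{prop}\label{prop:P}
For $n\ge1$,
\begin{equation}\label{eq:rec}
P_n=\sum_{j=0}^{n-1}t\,[n-j^*-1]_t\,h_{n-j}P_j.
\end{equation}
Consequently, for all $j\ge0$,
\begin{gather}
P_j=\sum_{0=s_0<s_1<\cdots<s_\ell=j}\phi_{\{s_1,\ldots,s_\ell\}}(t)\prod_{i=1}^\ell h_{s_i-s_{i-1}},\label{eq:closed}\\
P_j(t)=t^{j^*+\eps}P_j(1/t).\label{eq:pal}
\end{gather}
\end{prop}

\begin{proof}
Let $Q^0(z)\coloneqq\sum_{j\ge0}Q_j^0z^j$. Summing \eqref{eq:fix} over $j$ with $\eps=0$ gives $Q_n=\sum_jh_{n-j}Q_j^0$. Together with Lemma \ref{lem:shift}, this says
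\begin{equation}\label{eq:gf}
H(tz)Q^0(z)=1+t\sum_{n\ge1}Q_nz^n=1-t+tH(z)Q^0(z).
\end{equation}
By the first equality, $\sum_jP_jz^j=H(tz)^\eps Q^0(z)$ in both cases. Multiplying the two outer expressions by $H(tz)^\eps$ therefore gives
\[
\bigl(H(tz)-tH(z)\bigr)\sum_{j\ge0}P_jz^j=(1-t)H(tz)^\eps.
\]
For $n\ge1$, the coefficient of $z^n$ on the right is $(t^n-t^{n+\eps})h_n$. Absorbing it into the term $j=0$ on the left, we get
\[
\sum_{j=0}^n(t^{n-j^*}-t)\,h_{n-j}P_j=0.
\]
The term $j=n$ is $(1-t)P_n$, so division by $1-t$ gives \eqref{eq:rec}. Iterating \eqref{eq:rec} gives \eqref{eq:closed}.

The polynomial $g(t)=t[k-1]_t$ satisfies $g(t)=t^kg(1/t)$. In each term of \eqref{eq:closed}, the numbers $k=s_i-s_{i-1}^*$ add up to $j^*+\eps$. This proves \eqref{eq:pal}.
\end{proof}

\begin{rem}
By \eqref{eq:fix}, the left side of \eqref{eq:SW} is $H(yz)Q^0(z)$. Solving \eqref{eq:gf} for $Q^0(z)$ thus proves the Shareshian--Wachs formula.
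\end{rem}

\subsection{Chow rings and augmented Chow rings}
In the common notation, the main theorem takes the following form.

\begin{restated}
Fix $n$, and let $\Phi_r\coloneqq\grFrob(R(U_{r,n}),t)$ for $1\le r\le n$. Then
\begin{itemize}
\item[(i)] $\displaystyle\Phi_r=\sum_{j=0}^{r-1}h_{n-j}P_j\,[r-j^*]_t$;
\item[(ii)] $\displaystyle\Phi_r=\Phi_n-\sum_{m=r}^{n-1}\sum_{\substack{\sigma\in W_n\\ f(\sigma)\ge n-m}}F_{\DEX(\sigma),n}\,t^{m-\exc(\sigma)}$,
\end{itemize}
and $\Phi_n$ equals $Q_n$ if $\eps=0$ and $\wt Q_n$ if $\eps=1$.
\end{restated}

When $\eps=1$, the term $j=0$ of (i) is $h_n[r+1]_t=h_n+th_nQ_0[r]_t$, so (i) agrees with the statement in the introduction.

\begin{proof}
Apply $\ch$ to \eqref{eq:chains} using \eqref{eq:Young}, and group the sets $S$ by $j=s_\ell$. By \eqref{eq:closed}, the sets with $s_\ell=j$ contribute $h_{n-j}P_j[r-j^*]_t$. This is (i).

Take $r=n$ in (i) and write $[n-j^*]_t=1+t[n-j^*-1]_t$. Then \eqref{eq:rec} gives $\Phi_n=\sum_{j=0}^nh_{n-j}P_j$. This sum is $Q_n$ for $\eps=0$ by \eqref{eq:fix}, and it is $\wt Q_n$ for $\eps=1$ by definition.

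For $1\le m\le n-1$, use (i), \eqref{eq:pal}, and \eqref{eq:fix} in turn:
\begin{align*}
\Phi_{m+1}-\Phi_m&=\sum_{j=0}^mh_{n-j}P_j(t)\,t^{m-j^*}
=t^{m+\eps}\sum_{j=0}^mh_{n-j}P_j(1/t)\\
&=\sum_{\substack{\sigma\in W_n\\ f(\sigma)\ge n-m}}F_{\DEX(\sigma),n}\,t^{m-\exc(\sigma)}.
\end{align*}
Summing over $m=r,\ldots,n-1$ gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:special}]
The case $r=n$ was just shown. For $n\ge2$, the term $j=n-1$ of \eqref{eq:rec} vanishes, so comparison with (i) gives $t\Phi_{n-1}=P_n$.
\end{proof}

\section{From $U_{r,n}$ to $U_{r,n}(q)$}\label{sec:q}

The following identity is known \cite{SW,LiaoCodes}. We include its short proof.

\begin{lem}\label{lem:maj}
For $\sigma\in\wt\Sn_n$, the elements of $\DEX(\sigma)$ add up to $\maj(\sigma)-\exc(\sigma)$.
\end{lem}

\begin{proof}
Both quantities vanish for $\theta$, so let $\sigma\ne\theta$. Write $\chi$ for the indicator of a statement, and put $e_i=\chi(\sigma_i>i)$. For $1\le i<n$,
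\[
\chi(i\in\DEX(\sigma))=\chi(i\in\DES(\sigma))+e_{i+1}-e_i.
\]
Indeed, bars do not affect the comparison if $e_i=e_{i+1}$. If $(e_i,e_{i+1})=(1,0)$, then $i$ is a descent of $\sigma$ but not of $\ov\sigma$, and if $(e_i,e_{i+1})=(0,1)$, the reverse holds. Multiply by $i$ and sum. Since $e_n=0$, we have $\sum_ii(e_{i+1}-e_i)=-\exc(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hilb}]
Treat $q$ first as an indeterminate. For a homogeneous quasisymmetric function $g$ of degree $n$, put
\[
\pi_n(g)\coloneqq g(1,q,q^2,\ldots)\prod_{i=1}^n(1-q^i).
\]
In the sum defining $F_{S,n}$, substitute $c_i=1+\lambda_i+|\{k\in S:k\ge i\}|$. Then $\lambda$ ranges over the partitions with at most $n$ parts, so $\pi_n(F_{S,n})=q^{\sum_{k\in S}k}$. With Lemma \ref{lem:maj}, this gives
\begin{equation}\label{eq:spec}
\pi_n(F_{\DEX(\sigma),n})=q^{\maj(\sigma)-\exc(\sigma)},\qquad
\pi_n(h_{n-j}\,g)=\qbin nj\pi_j(g)\quad(\deg g=j).
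\end{equation}
By the second rule, $\pi_n$ sends the product \eqref{eq:Young} to $\qbin n{s_\ell}\qbin{s_\ell}{s_{\ell-1}}\cdots\qbin{s_2}{s_1}$. For a prime power $q$, this counts the chains of subspaces of $\mathbb F_q^n$ of dimensions $s_1<\cdots<s_\ell$. Comparing \eqref{eq:chains} for $U_{r,n}$ and for $U_{r,n}(q)$, we obtain
\[
\Hilb(R(U_{r,n}(q)),t)=\pi_n(\Phi_r).
\]
Now apply \eqref{eq:spec} to each expression in Theorem \ref{thm:Frob}. Here $\pi_n(\wt Q_n)=\wt A_n(q,t)$ follows by summing \eqref{eq:fix} over $j$ with $\eps=1$.
\end{proof}

\begin{rem}
As in \cite[Section 4]{Liao}, the same comparison gives the action of $GL_n(\mathbb F_q)$. Steinberg \cite{Steinberg} constructed distinct irreducible modules $S_q^\lambda$, $\lambda\vdash n$, such that the permutation module on flags with successive quotients of dimensions $\nu_1,\nu_2,\ldots$ is $\bigoplus_\lambda K_{\lambda\nu}S_q^\lambda$, where the $K_{\lambda\nu}$ are Kostka numbers. If $S_q^\lambda$ is recorded by the Schur function $s_\lambda$, this module is recorded by $h_{\nu_1}h_{\nu_2}\cdots$. By \eqref{eq:chains}, the graded module $R(U_{r,n}(q))$ is then recorded by $\Phi_r$.
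\end{rem}

\section{Charney--Davis quantities}\label{sec:CD}

For $T\subseteq[r-1]$, let $\LL(M)_T$ be the poset of flats with rank in $T$. Geometric lattices are Cohen--Macaulay \cite{Folkman}, so \cite[Theorem 1.2]{Stanley} identifies the top reduced homology of its order complex as a $G$-module:
\begin{equation}\label{eq:beta}
\wt H_{|T|-1}(\LL(M)_T)=\sum_{S\subseteq T}(-1)^{|T|-|S|}\alpha(S).
\end{equation}
The argument below is Liao's, written in the common notation.

\begin{thm}[{\cite[Theorems 1.10, 1.11]{Liao}}]
Let $T=\{s\in[r-1]:s\equiv\eps\pmod2\}$. Then
\[
\sum_i(-1)^iR^i(M)=
\begin{cases}
0&\text{if }r\equiv\eps\pmod2,\\
(-1)^{|T|}\wt H_{|T|-1}(\LL(M)_T)&\text{otherwise}.
\end{cases}
\]
In the second case $|T|=(r-1+\eps)/2$.
\end{thm}

\begin{proof}
At $t=-1$, the polynomial $[k]_t$ is $1$ for odd $k$ and $0$ for even $k$. Hence $\phi_S(-1)$ is $(-1)^{|S|}$ if $S\subseteq T$, and is $0$ otherwise. For $S\subseteq T$ we have $s_\ell^*\equiv\eps\pmod2$, so $[r-s_\ell^*]_t$ evaluates to $0$ if $r\equiv\eps$ and to $1$ otherwise. Now compare \eqref{eq:chains} with \eqref{eq:beta}.
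\end{proof}

\section{Some further remarks}\label{sec:final}

Identify the letter $\ov k$ with the integer $k-n$. For words without zeros, \eqref{eq:bounds} becomes $i-n\le w_i\le i$, so $i\mapsto w_i+n$ is the window of a bounded affine permutation in the sense of Knutson, Lam, and Speyer \cite{KLS}. The bijection of Lemma \ref{lem:shift} is then subtraction of $1$, and the sets $X$ and $Y$ correspond, in some order, to the positroids without loops and those without coloops. Refinements of Eulerian quasisymmetric functions by affine length are studied in \cite{LZ,Zhu}.

The shift does not preserve cycle type. It therefore does not recover the results of \cite{SW} on permutations of a fixed cycle type, which the necklace bijection there provides. Those results are not needed for the Chow rings considered here.

\end{document}
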